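\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title{Nazarov's uncertainty principle with exponent $1/d$\\ for radial and for generic spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S,\Sigma\subset\R^d$ have finite measure, and let $M=|S||\Sigma|\ge1$. A function with spectrum in $\Sigma$ can be extrapolated into $S$ from its values outside $S$, with condition number at most $\exp(CM)$. Jaming conjectured that the correct bound is $\exp(CM^{1/d})$, which is known when $d=1$ or one of the sets is convex. For an arbitrary measurable $S$ and every $d\ge2$, we prove the bound
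\[
\exp\left(CM^{1/d}(\log 2M)^{\lceil\log_2d\rceil}\right)
\]
for every rotation-invariant $\Sigma$, and more generally for every measurable union of dilates of a curved hypersurface. We obtain the same exponent $1/d$ for most rotations of any $\Sigma$ whose density decays polynomially at infinity. With no assumption on either set, we obtain it after a small random perturbation of $\Sigma$, whose size enters the bound only through its logarithm. The exponent $1/d$ is optimal in all three statements. The conjecture for all pairs of sets, and the removal of the logarithm, remain open.
\end{abstract}

\section{Introduction}

Benedicks~\cite{Benedicks} and Amrein and Berthier~\cite{AB} showed that a nonzero function and its Fourier transform cannot both be supported on sets of finite measure. A signal whose spectrum has finite measure is therefore determined by its values outside any set of finite measure, although it need not be analytic. In one dimension, Nazarov~\cite{Nazarov} found the order of the worst condition number of this extrapolation problem. In higher dimensions the best general bound, due to Jaming~\cite{Jaming07}, is much larger than the known examples suggest. This paper establishes the expected exponent for several classes of spectra that may be unbounded and arbitrarily rough, with no restriction on the set where the data are missing.

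\subsection{Setup}

Let $\widehat f(\xi)=\int f(x)e^{-2\pi i x\cdot\xi}\,dx$. Given measurable sets $S,\Sigma\subset\R^d$ of finite measure, write
\[
\E(f)^2=\int_{\R^d\setminus S}|f|^2+\int_{\R^d\setminus\Sigma}|\widehat f|^2 ,
\]
and let $N(S,\Sigma)$ be the smallest number $N\ge1$ such that
\begin{equation}\label{eq:N}
\|f\|^2\le N\,\E(f)^2\qquad\text{for all } f\in L^2(\R^d).
\end{equation}
This constant governs extrapolation. If $f$ has spectrum in $\Sigma$ and is known outside $S$ up to an $L^2$ error $\eps$, then the least squares fit by functions with spectrum in $\Sigma$ recovers $f$ on all of $\R^d$ with error at most $N(S,\Sigma)^{1/2}\eps$.

The following estimate was proved by Nazarov~\cite{Nazarov} for $d=1$ and by Jaming~\cite{Jaming07} for all $d$, with $C$ depending only on $d$:
\begin{equation}\label{eq:NJ}
N(S,\Sigma)\le C\exp\left(C|S||\Sigma|\right).
\end{equation}
Jaming also showed that $|S||\Sigma|$ may be replaced by $|S|^{1/d}w(\Sigma)$ or $w(S)|\Sigma|^{1/d}$, where $w$ is the mean width. He conjectured (see~\cite{Jaming07} and~\cite[Conj.~2]{Jaming11}) that
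\begin{equation}\label{eq:conj}
N(S,\Sigma)\le C\exp\left(C(|S||\Sigma|)^{1/d}\right)
\end{equation}
for all $S$ and $\Sigma$. The conjecture holds when one of the sets is convex~\cite{Jaming07,Jaming11}. The mean width, however, is not controlled by the measure. For a general $S$, these bounds reduce to~\eqref{eq:NJ} already when $\Sigma$ is a single thin spherical shell.

\subsection{Main results}

In this subsection $d\ge2$, the sets $S$ and $\Sigma$ are measurable with finite measure, and
\[
M=|S||\Sigma|\ge1,\qquad \ell=|\Sigma|^{1/d},\qquad \kappa=\lceil\log_2d\rceil .
\]
For $M<1$, the estimate~\eqref{eq:NJ} already gives~\eqref{eq:conj}.

\begin{definition}
A \emph{gauge} is a continuous function $p$ on $\R^d$ that is positive away from the origin and satisfies $p(r\xi)=rp(\xi)$ for $r>0$. Let $\mu_p$ be the finite measure on $\{p=1\}$ for which $d\xi=r^{d-1}\,dr\,d\mu_p(\theta)$ when $\xi=r\theta$. The gauge is \emph{curved} if $|\widehat{\mu_p}(x)|\le C|x|^{-\gamma}$ for some $C,\gamma>0$.
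\end{definition}

The Euclidean norm is a curved gauge. So is every gauge whose unit sphere is a smooth hypersurface of finite type~\cite[Ch.~VIII, \S3]{Stein}. Our first theorem is deterministic.

\begin{theorem}\label{thm:radial}
Let $p$ be a curved gauge and let $\Sigma=\{\xi:p(\xi)\in F\}$ for a measurable set $F\subset(0,\infty)$. Then, for every $S$,
\[
\log N(S,\Sigma)\le C\,M^{1/d}(\log 2M)^{\kappa},
\]
where $C$ depends only on $d$ and $p$. In particular, the bound holds for every rotation-invariant $\Sigma$, with $C$ depending only on $d$.
\end{theorem}

When $\Sigma$ has no symmetry, a random rotation can take its place.

\begin{theorem}\label{thm:rotation}
There are constants $C$ and $\beta$, depending only on $d$, with the following property. Let $0<\delta<1$, and let $\rho\ge1$ be such that
\begin{equation}\label{eq:light}
|\Sigma\cap B(\xi,\ell)|\le\left(\frac{\delta}{2M}\right)^{\beta}|\Sigma|\qquad\text{whenever } |\xi|\ge\rho\ell .
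\end{equation}
If $O$ is a Haar-random rotation, then with probability at least $1-\delta$,
\[
\log N(S,O\Sigma)\le C\,M^{1/d}(\log 2\rho M)^{\kappa}.
\]
\end{theorem}

Every $\Sigma$ satisfies~\eqref{eq:light} for some $\rho$. If the density of $\Sigma$ in $B(\xi,\ell)$ is at most a fixed negative power of $|\xi|/\ell$, then $\rho$ can be taken polynomial in $M/\delta$. The total measure of $\Sigma$ outside large balls may still tend to zero arbitrarily slowly.

The third theorem places no condition on either set. Cut $\Sigma$ into the pieces $\Sigma_m=\Sigma\cap\ell(m+[0,1)^d)$, $m\in\Z^d$. Given $0<\sigma\le1$, let the vectors $\omega_m$ be independent and uniformly distributed in $[-\sigma\ell,\sigma\ell]^d$, and put
\[
\Sigma^\omega=\bigcup_{m\in\Z^d}(\Sigma_m+\omega_m).
\]

\begin{theorem}\label{thm:perturb}
For all $S$ and $\Sigma$ and all $0<\delta<1$, with probability at least $1-\delta$,
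\[
\log N(S,\Sigma^\omega)\le C\,M^{1/d}\left(\log\frac{2M}{\sigma\delta}\right)^{\kappa},
\]
where $C$ depends only on $d$.
\end{theorem}

For example, $\sigma=\delta=\exp(-M^{\eps})$ gives $\log N(S,\Sigma^\omega)\le C_{\eps}M^{1/d+\kappa\eps}$. The power of $M$ cannot be lowered in any of the three theorems. This follows from the usual Gaussian example~\cite{Jaming07}, which we record in the form needed here.

\begin{proposition}\label{prop:sharp}
Let $\Sigma$ be the centered ball of measure one, or the cube $[0,1)^d$, and let $S=M^{1/d}\Sigma$. Then $\log N(S,\Sigma)\ge cM^{1/d}-C$, where $c,C>0$ depend only on $d$.
\end{proposition}

The ball is unchanged by rotations, and the perturbation in Theorem~\ref{thm:perturb} merely translates the cube.

\subsection{Discussion}

We do not prove~\eqref{eq:conj} in full. Our bounds carry a logarithmic factor, and for general $\Sigma$ they apply only after a random change of position. The case left open is that of a pair whose distant parts are precisely aligned with each other, as happens for two dual Dirac combs with narrow teeth. Theorem~\ref{thm:perturb} is a smoothed analysis in the sense of Spielman and Teng~\cite{ST}. It shows that any example with an exponent larger than $1/d$ would be destroyed by exponentially small translations of its pieces.

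The proofs have two stages.
\begin{itemize}
\item \emph{Few cubes.} If $\Sigma$ meets only $n$ cubes of side $\ell$, then Nazarov's one-dimensional inequality can be tensorized. This gives the exponent $1/d$ at the price of a power of $\log(nM)$.
\item \emph{Deleting the rest.} Under the hypotheses of each theorem, the part of $\Sigma$ outside polynomially many cubes changes $N(S,\Sigma)$ by at most an absolute constant factor.
\end{itemize}
The second stage is not a routine perturbation argument. The deleted part may carry almost all of the measure of $\Sigma$, and its coupling to $S$ is only polynomially small, while $N(S,\Sigma)$ can be exponentially large.

The results also apply to the free Schr\"odinger equation $i\partial_tu+\Delta u=0$. As is used in~\cite{WWZ}, the solution at time $T$ is a rescaled Fourier transform of the initial datum, up to unimodular factors. Hence
\[
\|u(0)\|^2\le N\!\left(S,\frac{S'}{4\pi T}\right)\left(\int_{\R^d\setminus S}|u(0)|^2+\int_{\R^d\setminus S'}|u(T)|^2\right).
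\]
If $S$ and $S'$ have finite measure and $S'$ is radial, then Theorem~\ref{thm:radial} bounds this observability constant by $\exp(CT^{-1}\log^\kappa(1/T))$ for small $T$. The estimate~\eqref{eq:NJ} gives $\exp(CT^{-d})$.

\subsection{Auxiliary results}

Three intermediate statements may be useful elsewhere.
\begin{itemize}
\item Theorem~\ref{thm:cubes} bounds $N(S,\Sigma)$ in terms of the number of unit cubes that meet $\Sigma$.
\item Theorem~\ref{thm:delete} deletes the part of $\Sigma$ outside a ball, provided that it is weakly coupled to a certain enlargement of $S$.
\item Lemma~\ref{lem:leak} deletes any part of $\Sigma$ that is weakly coupled to $S$ and to an explicit space of dimension at most $2M$.
\end{itemize}

\subsection{Notation and background material}

We write $\|\cdot\|$ for the $L^2$ norm and for the operator norm, and $\|f\|_A$ for the norm in $L^2(A)$. The closed ball with center $\xi$ and radius $r$ is $B(\xi,r)$, and $B(r)=B(0,r)$. A \emph{grid cube} is a set $m+[0,1)^d$ with $m\in\Z^d$. All sets may be assumed Borel. Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on $d$.

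The constant $N(S,\Sigma)$ increases with each set. It is unchanged when either set is translated, and when $(S,\Sigma)$ is replaced by $(rS,\Sigma/r)$. In the proofs of the main theorems we therefore normalize
\begin{equation}\label{eq:normal}
|\Sigma|=1,\qquad |S|=M\ge1,\qquad \ell=1 .
\end{equation}

Let $P_S$ be multiplication by $\one_S$, and let $Q_\Sigma$ be the Fourier multiplier with symbol $\one_\Sigma$. Computing the traces of $P_SQ_\Sigma P_S$ and of its square, as in~\cite{Landau}, gives
\begin{align}
\|Q_\Sigma P_S\|^2&\le\tr(P_SQ_\Sigma P_S)=|S||\Sigma|,\label{eq:HS}\\
\|Q_\Sigma P_S\|^4&\le\iint_{S\times S}|\widehat{\one_\Sigma}(x-y)|^2\,dx\,dy=\iint_{\Sigma\times\Sigma}|\widehat{\one_S}(\xi-\eta)|^2\,d\xi\,d\eta .\label{eq:S4}
\end{align}
Splitting at $|x-y|=1$ shows that
\begin{equation}\label{eq:energy}
\iint_{D\times D}|x-y|^{-\alpha}\,dx\,dy\le C|D|^2\qquad\text{if } |D|\ge1 \text{ and } 0<\alpha\le\tfrac12 .
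\end{equation}
For $d\ge2$, the Fourier transform of the normalized measure on the unit sphere is at most $C|x|^{-1/2}$ in modulus~\cite[Ch.~VIII]{Stein}. Apart from such standard facts, the only result that we use without proof is~\eqref{eq:NJ}.

\subsection{Structure of the paper}

Section~\ref{sec:cubes} treats spectra that meet few cubes. Section~\ref{sec:delete} uses local polynomial fits to delete the distant part of a spectrum, and Section~\ref{sec:curved} deduces Theorems~\ref{thm:radial} and~\ref{thm:rotation}. Section~\ref{sec:perturb} proves Theorem~\ref{thm:perturb}, and Section~\ref{sec:sharp} proves Proposition~\ref{prop:sharp}.

\section{How large is the constant when the spectrum meets few cubes?}\label{sec:cubes}

On a finite abelian group, uncertainty inequalities pass to products by counting the rows and columns on which a partial Fourier transform is supported; see Meshulam~\cite{Meshulam}. We use a version of that argument in which supports are replaced by tails.

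For $M\ge1$ and an integer $n\ge2$, let $N_d(M,n)$ be the supremum of $N(S,\Sigma)$ over all pairs in $\R^d$ such that $\Sigma$ is covered by $n$ grid cubes, $|S|\le n$, and $|S||\Sigma|\le M$.

\begin{theorem}\label{thm:cubes}
For every $d\ge1$,
\[
\log N_d(M,n)\le C\,M^{1/d}(\log n)^{\lceil\log_2d\rceil}.
\]
\end{theorem}

\begin{proof}
The case $d=1$ is~\eqref{eq:NJ}. Let $d\ge2$, $a=\lceil d/2\rceil$ and $b=\lfloor d/2\rfloor$, and write $x=(x',x'')$ and $\xi=(\xi',\xi'')$ in $\R^a\times\R^b$. Fix an admissible pair $(S,\Sigma)$, which we may assume to have positive measures. Fix $f\in L^2(\R^d)$ and put $\E=\E(f)$.

Let $W(\xi',x'')$ be the Fourier transform of $f$ in the variable $x'$, and define
\begin{align*}
u(x'')&=\int|f(x',x'')|^2\,dx'=\int|W(\xi',x'')|^2\,d\xi',\\
v(\xi')&=\int|\widehat f(\xi',\xi'')|^2\,d\xi''=\int|W(\xi',x'')|^2\,dx''.
\end{align*}
Let $Y_*\subset\R^a$ be the projection of the $n$ cubes that cover $\Sigma$. It is a union of at most $n$ grid cubes. For $s,t>0$ set
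\[
U(s)=\inf_{X\subset\R^b,\ |X|\le s}\ \int_{\R^b\setminus X}u,\qquad
V(t)=\inf_{Y\subset Y_*,\ |Y|\le t}\ \int_{\R^a\setminus Y}v .
\]

We first examine the extreme values of $t$. Taking $Y=Y_*$ gives
\begin{equation}\label{eq:end}
V(t)\le\E^2\qquad\text{for } t\ge n .
\end{equation}
Let $t_0=1/(4n^2)$ and $|Y|\le t_0$. The set $\Sigma'=\Sigma\cap(Y\times\R^b)$ has measure at most $nt_0$, so $|S||\Sigma'|\le1/4$. By~\eqref{eq:HS}, $\|Q_{\Sigma'}f\|\le\frac12\|f\|+\E$. Hence
\[
\int_Yv\le\left(\tfrac12\|f\|+\E\right)^2+\E^2\le\tfrac12\|f\|^2+3\E^2 .
\]
Since $\int v=\|f\|^2$, it follows that
\begin{equation}\label{eq:start}
\|f\|^2\le6\left(\E^2+V(t_0)\right).
\end{equation}

Next we compare $V(t)$ with $V(2t)$. The interval $[\,|S|M^{-a/d},\,M^{b/d}/|\Sigma|\,]$ is nonempty. Its left endpoint is at most $n$ and its right endpoint is at least $1/n$. We can therefore choose $\lambda\in[1/n,n]$ with
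\[
|S|/\lambda\le M^{a/d},\qquad \lambda|\Sigma|\le M^{b/d}.
\]
Let $t_0\le t\le n$ and $s=\lambda t$. Then $s\le n^6$ and $|S|/s\le4n^4\le n^6$. Put
\[
N'=N_a(2M^{a/d},n^6),\qquad N''=N_b(M^{b/d},n^6).
\]

Let $Y$ be the set of $\xi'$ whose section $\Sigma_{\xi'}\subset\R^b$ has measure greater than $|\Sigma|/t$. Then $Y\subset Y_*$ and $|Y|\le t$. If $\xi'\notin Y$ and $|X|\le s$, then $N(X,\Sigma_{\xi'})\le N''$. Apply~\eqref{eq:N} for this pair to $W(\xi',\cdot)$, whose Fourier transform is $\widehat f(\xi',\cdot)$, and integrate over $\xi'\notin Y$. Taking the infimum over $X$ gives
\[
V(t)\le N''\left(U(s)+\E^2\right).
\]

Similarly, let $X$ be the set of $x''$ whose section $S_{x''}\subset\R^a$ has measure greater than $|S|/s$, so that $|X|\le s$. If $x''\notin X$, $Y\subset Y_*$ and $|Y|\le2t$, then $N(S_{x''},Y)\le N'$. Apply~\eqref{eq:N} to $f(\cdot,x'')$, whose Fourier transform is $W(\cdot,x'')$, and integrate over $x''\notin X$. Taking the infimum over $Y$ gives
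\[
U(s)\le N'\left(\E^2+V(2t)\right).
\]

Together these yield $\E^2+V(t)\le4N'N''(\E^2+V(2t))$. We start from $t_0$ and double $J=\lceil\log_2(4n^3)\rceil$ times. By~\eqref{eq:end} and~\eqref{eq:start},
\[
N_d(M,n)\le12\,(4N'N'')^{J}.
\]
Since $\lceil\log_2a\rceil=\lceil\log_2d\rceil-1$, the induction hypothesis gives
\[
\log(4N'N'')\le CM^{1/d}(\log n)^{\lceil\log_2d\rceil-1}.
\]
The theorem follows because $J\le6\log_2n$.
\end{proof}

\section{When can the distant part of the spectrum be deleted?}\label{sec:delete}

Shubin, Vakilian and Wolff~\cite{SVW} proved uncertainty principles for thin sets by showing that $\|Q_\Sigma P_S\|$ is small. In our setting only the part of $\Sigma$ outside a ball $B(R)$ is weakly coupled to $S$, and the inner part may be exponentially ill-conditioned. We will show that the tail of $\widehat f$ is halved across each of many thin annuli between $B(R)$ and $B(2R)$, until it reaches the level $\E(f)$.

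Fix $S$, a radius $R\ge1$, and an integer $k\ge1$, and put $\vartheta=d\,2^{-k}$. Partition $\R^d$ into cubes of side $h=1/(8R)$. Let $G$ be the union of those cubes $I$ for which $|S\cap I|>|I|/(2k^{2d})$. Thus
\begin{equation}\label{eq:G}
|G|\le2k^{2d}|S| .
\end{equation}

Outside $G$, so few values are missing that a least squares polynomial fit of degree less than $k$ is stable. Local polynomial approximation is a standard tool for inequalities of Logvinenko--Sereda type; compare Kovrijkine~\cite{Kovrijkine}.

\begin{lemma}\label{lem:fit}
If $g\in L^2(\R^d)$ has spectrum in $B(2R)$, then
\[
\|g\|_{\R^d\setminus G}\le\sqrt2\,\|g\|_{\R^d\setminus S}+3\vartheta\|g\| .
\]
\end{lemma}

\begin{proof}
Let $\Pi_j$ act in the variable $x_j$ as the orthogonal projection onto the functions that are polynomials of degree less than $k$ on each interval of the partition. On an interval of length $h$, subtract from a function the polynomial that makes the derivatives of orders $0,\dots,k-1$ have mean zero, and apply the Poincar\'e--Wirtinger inequality $k$ times. This gives
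\[
\|g-\Pi_jg\|\le(h/\pi)^k\|\partial_j^kg\|\le(4Rh)^k\|g\|=2^{-k}\|g\| .
\]
Hence $q=\Pi_1\cdots\Pi_dg$ satisfies $\|g-q\|\le\vartheta\|g\|$.

On each cube $I$, expand $q$ in products of Legendre polynomials. Since $\sum_{i<k}(2i+1)=k^2$, the Cauchy--Schwarz inequality gives $\sup_I|q|^2\le k^{2d}|I|^{-1}\|q\|_I^2$. If $I$ is not one of the cubes of $G$, it follows that $\|q\|^2_{S\cap I}\le\frac12\|q\|_I^2$, and so $\|q\|_I^2\le2\|q\|^2_{I\setminus S}$. Summing over these cubes,
\[
\|g\|_{\R^d\setminus G}\le\vartheta\|g\|+\sqrt2\,\|q\|_{\R^d\setminus S}\le\sqrt2\,\|g\|_{\R^d\setminus S}+(1+\sqrt2)\vartheta\|g\| .\qedhere
\]
\end{proof}

We also need a cutoff for $G$ that hardly enlarges spectra.

\begin{lemma}\label{lem:cutoff}
There are a set $D\supset S$ with $|D|\le Ck^{4d}|S|$ and an integrable function $\psi$ with spectrum in $B(R/k)$ such that $0\le\psi\le1$ everywhere, $\psi\ge1-\vartheta$ on $G$, and $\psi\le\vartheta$ outside $D$.
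\end{lemma}

\begin{proof}
Let $\varphi_1(y)=c_k(\sin(\pi y)/(\pi y))^{2k}$ be normalized to have integral one. Its spectrum is $[-k,k]$. Integrating over $|y|\le\frac12$ shows that $c_k\le(\pi/2)^{2k}$, and therefore
\[
\int_{|y|>1}\varphi_1\le2c_k\pi^{-2k}\le2^{-k}.
\]
Put $z=dk^2/R$, $Z=[-z,z]^d$, and $\varphi(x)=z^{-d}\prod_j\varphi_1(x_j/z)$. Then $\varphi$ is a probability density with spectrum in $B(R/k)$ and with mass at most $\vartheta$ outside $Z$. Take
\[
\psi=\varphi*\one_{G+Z},\qquad D=S\cup(G+2Z).
\]
The bounds on $\psi$ are immediate. Finally $|G+2Z|\le(1+4z/h)^d|G|=(1+32dk^2)^d|G|$, and~\eqref{eq:G} completes the proof.
\end{proof}

The error $\vartheta$ decreases geometrically with $k$, while $|D|$ grows only polynomially. We choose $k$ just large enough for $\vartheta$ to overcome the condition number in~\eqref{eq:NJ}.

\begin{theorem}\label{thm:delete}
Let $|S|=M\ge1$ and $R\ge1$. There is a set $D\supset S$, depending only on $S$ and $R$, such that $|D|\le CM^{4d+1}$ and the following holds. If $|\Sigma|\le1$ and
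\begin{equation}\label{eq:weak}
\|Q_{\Sigma\setminus B(R)}P_D\|\le\tfrac16,
\end{equation}
then $N(S,\Sigma)\le196\,N(S,\Sigma\cap B(2R))$. Consequently,
\begin{equation}\label{eq:conseq}
\log N(S,\Sigma)\le C\,M^{1/d}(\log 2RM)^{\kappa}.
\end{equation}
\end{theorem}

\begin{proof}
Write $N_0=N(S,\Sigma\cap B(2R))$. By~\eqref{eq:NJ} there is an integer $k\le CM$, depending only on $d$ and $M$, such that
\begin{equation}\label{eq:k}
10\,\vartheta\sqrt{N_0}\le1
\end{equation}
whenever $|\Sigma|\le1$. Let $D$ and $\psi$ be given by Lemma~\ref{lem:cutoff} for this $k$.

Let $\|f\|=1$ and $\E=\E(f)$. For $0\le j\le k$ put
\[
r_j=R(1+j/k),\qquad \nu_j=\|\widehat f\,\|_{\R^d\setminus B(r_j)} .
\]
Fix $j<k$, and let $g=Q_{B(r_j)}f$ and $u=f-\psi g$. We use three properties of $u$.

First, $u$ is not much larger than $\nu_j$. Indeed, $\|f-g\|=\nu_j$, so $\|g\|_{\R^d\setminus S}\le\E+\nu_j$. Since $u=(f-g)+(1-\psi)g$, Lemmas~\ref{lem:fit} and~\ref{lem:cutoff} give
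\[
\|u\|\le\nu_j+\|g\|_{\R^d\setminus G}+\vartheta\le3\nu_j+2\E+4\vartheta .
\]
Second, $u$ is almost supported in $D$. As $D\supset S$, we have $\|u\|_{\R^d\setminus D}\le\E+\vartheta$. Third, $\psi g$ has spectrum in $B(r_{j+1})$, so $\widehat u=\widehat f$ outside that ball.

Combining these properties with~\eqref{eq:weak}, we obtain
\[
\nu_{j+1}\le\E+\|Q_{\Sigma\setminus B(r_{j+1})}u\|\le\E+\tfrac16\|u\|+\|u\|_{\R^d\setminus D}\le\tfrac12\nu_j+3\E+2\vartheta .
\]
Since $\nu_0\le1$, iteration gives $\nu_k\le2^{-k}+6\E+4\vartheta\le6\E+5\vartheta$. Now apply~\eqref{eq:N} to the pair $(S,\Sigma\cap B(2R))$ and use~\eqref{eq:k}:
\[
1\le\sqrt{N_0}\,(\E+\nu_k)\le7\sqrt{N_0}\,\E+\tfrac12 .
\]
Thus $1\le196N_0\E^2$, which is the first claim. The ball $B(2R)$ is covered by $CR^d$ grid cubes, so Theorem~\ref{thm:cubes} with $n=\lceil CR^dM\rceil$ gives~\eqref{eq:conseq}.
\end{proof}

\section{Curvature and rotations give weak coupling}\label{sec:curved}

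It remains to verify~\eqref{eq:weak}. We use two features of the set $D$: the bound on its measure does not involve $R$, and the set does not depend on $\Sigma$. The normalization~\eqref{eq:normal} is in force.

\subsection{Unions of dilates of a curved hypersurface}

\begin{proof}[Proof of Theorem~\ref{thm:radial}]
In this proof constants may depend on $p$. Since $\widehat{\mu_p}$ is bounded, we may assume that $\gamma\le1/4$. Let $c_p=\min_{|\theta|=1}p(\theta)$. For $R\ge1$, the set $\Sigma_1=\Sigma\cap\{p>c_pR\}$ contains $\Sigma\setminus B(R)$. As $|\Sigma|=1$, we have $\int_Fr^{d-1}\,dr\le C$, and therefore
\[
|\widehat{\one_{\Sigma_1}}(x)|=\left|\int_{F\cap(c_pR,\infty)}\widehat{\mu_p}(rx)\,r^{d-1}\,dr\right|\le C(R|x|)^{-\gamma}.
\]
Let $D$ be given by Theorem~\ref{thm:delete}. By~\eqref{eq:S4} and~\eqref{eq:energy},
\[
\|Q_{\Sigma\setminus B(R)}P_D\|^4\le\|Q_{\Sigma_1}P_D\|^4\le CR^{-2\gamma}|D|^2\le CR^{-2\gamma}M^{8d+2}.
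\]
Hence~\eqref{eq:weak} holds for $R=C'M^{(4d+1)/\gamma}$ with $C'$ large enough. The theorem follows from~\eqref{eq:conseq}.
\end{proof}

\subsection{Random rotations}

The next proof bounds a spherical average of a Fourier transform by a Riesz energy, in the manner of Mattila~\cite{Mattila}.

\begin{proof}[Proof of Theorem~\ref{thm:rotation}]
Put $\tau=(\delta/2M)^\beta$, $R=\rho+1$, and $\Sigma_1=\Sigma\setminus B(R)$. By~\eqref{eq:light}, the set $\Sigma_1$ has measure at most $\tau$ in every ball of radius one. Let $T=\tau^{-1/(2d)}$. Then $|\Sigma_1\cap B(\xi,T)|\le CT^d\tau=C\tau^{1/2}$ for every $\xi$. The integral of $|\xi-\eta|^{-1/2}$ over a set of measure $m$ is at most $Cm^{1-1/(2d)}$, so
\begin{equation}\label{eq:potential}
\int_{\Sigma_1}|\xi-\eta|^{-1/2}\,d\eta\le C\tau^{3/8}+T^{-1/2}\le C\tau^{1/(4d)} .
\end{equation}

Let $D$ be given by Theorem~\ref{thm:delete}. It does not depend on $O$, and $O\Sigma\setminus B(R)=O\Sigma_1$. The vector $O(\xi-\eta)$ is uniformly distributed on a sphere. Hence, by~\eqref{eq:potential},
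\[
\mathbb{E}\,|\widehat{\one_{O\Sigma_1}}(x)|^2=\iint_{\Sigma_1\times\Sigma_1}\mathbb{E}\,e^{-2\pi ix\cdot O(\xi-\eta)}\,d\xi\,d\eta\le C|x|^{-1/2}\tau^{1/(4d)} .
\]
Now~\eqref{eq:S4} and~\eqref{eq:energy} give
\[
\mathbb{E}\,\|Q_{O\Sigma_1}P_D\|^4\le CM^{8d+2}\tau^{1/(4d)} .
\]
For $\beta=\beta(d)$ large enough, the right side is at most $6^{-4}\delta$. By Markov's inequality, $O\Sigma$ satisfies~\eqref{eq:weak} with probability at least $1-\delta$, and~\eqref{eq:conseq} applies.
\end{proof}

\section{Arbitrary spectra after a small perturbation}\label{sec:perturb}

Theorem~\ref{thm:delete} is of no use when substantial pieces of $\Sigma$ are scattered over enormous distances. We therefore give a second criterion for deleting part of a spectrum, in which distances play no role.

Let $S$ and $\Sigma_0$ have finite measure, and write $Q_0=Q_{\Sigma_0}$. Consider the positive compact operator $P_SQ_0P_S$ on $L^2(S)$. Let $\mathcal{V}$ be the span of its eigenvectors with eigenvalue greater than $\frac12$, and let
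\[
\mathcal{H}=(I-Q_0)\mathcal{V}.
\]
This space records where the well-concentrated functions leak out of $\Sigma_0$. By~\eqref{eq:HS},
\begin{equation}\label{eq:dim}
\dim\mathcal{H}\le2|S||\Sigma_0| .
\end{equation}
Let $\Pi_{\mathcal{H}}$ be the orthogonal projection onto $\mathcal{H}$.

\begin{lemma}\label{lem:leak}
Let $\Sigma_1$ be a set of finite measure disjoint from $\Sigma_0$, and write $Q_1=Q_{\Sigma_1}$. If
\[
\|Q_1P_S\|\le\tfrac14\qquad\text{and}\qquad\|Q_1\Pi_{\mathcal{H}}\|\le\tfrac14,
\]
then $N(S,\Sigma_0\cup\Sigma_1)\le10\,N(S,\Sigma_0)$.
\end{lemma}

\begin{proof}
Let $f\in L^2(\R^d)$, and let $\E=\E(f)$ refer to the pair $(S,\Sigma_0\cup\Sigma_1)$. Write $P_Sf=u'+u''$ with $u'\in\mathcal{V}$ and $u''\perp\mathcal{V}$. Put
\[
w'=(I-Q_0)u',\qquad w''=(I-Q_0)u'',\qquad w=w'+w''.
\]
Since $\mathcal{V}$ is a spectral subspace of $P_SQ_0P_S$, we have $w'\perp w''$ and $\|w''\|^2\ge\frac12\|u''\|^2$. Moreover $w'\in\mathcal{H}$ and $Q_1w''=Q_1u''$. The hypotheses give
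\[
\|Q_1w\|\le\tfrac14\|w'\|+\tfrac14\|u''\|\le\tfrac14\left(\|w'\|+\sqrt2\,\|w''\|\right)\le\tfrac12\|w\| .
\]
The function $w-Q_1w=(I-Q_0-Q_1)P_Sf$ is orthogonal to $Q_1w$, and its norm is at most $\sqrt2\,\E$. Thus $\frac34\|w\|^2\le2\E^2$, and $\|w\|\le2\E$. It follows that $\|(I-Q_0)f\|\le\|w\|+\E\le3\E$. Applying~\eqref{eq:N} to the pair $(S,\Sigma_0)$ gives $\|f\|^2\le10\,N(S,\Sigma_0)\,\E^2$.
\end{proof}

We need no information on the shape of the functions in $\mathcal{H}$. A sparse random set that is independent of $\mathcal{H}$ is unlikely to carry much of any of them.

\begin{proof}[Proof of Theorem~\ref{thm:perturb}]
Normalize as in~\eqref{eq:normal}, and let $\tau=c_0\delta\sigma^dM^{-2}$, where $0<c_0<1$ depends only on $d$ and is chosen below. Call an index $m\in\Z^d$ \emph{heavy} if $|\Sigma_m|>\tau$, and \emph{light} otherwise. There are at most $1/\tau$ heavy indices. Put
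\[
\Omega_0=\bigcup_{m\text{ heavy}}(\Sigma_m+\omega_m),\qquad \Omega_1=\Sigma^\omega\setminus\Omega_0 .
\]
We apply Lemma~\ref{lem:leak} with $\Omega_0$ and $\Omega_1$ in the roles of $\Sigma_0$ and $\Sigma_1$.

Let $\chi_m$ be the indicator function of $\Sigma_m+\omega_m$, so that $\one_{\Omega_1}\le\sum_{m\text{ light}}\chi_m$. A cube of side $2\sigma\le2$ meets at most $3^d$ grid cubes. Hence, for every $\xi$,
\begin{equation}\label{eq:density}
\sum_{m\text{ light}}\mathbb{E}\,\chi_m(\xi)\le q,\qquad q=\frac{3^d\tau}{(2\sigma)^d}.
\end{equation}

For the first hypothesis of the lemma, \eqref{eq:S4} gives
\[
\|Q_{\Omega_1}P_S\|^4\le\sum_{m,m'\text{ light}}\iint\chi_m(\xi)\chi_{m'}(\eta)\,|\widehat{\one_S}(\xi-\eta)|^2\,d\xi\,d\eta .
\]
The terms with $m=m'$ contribute at most $M^2\sum_{m\text{ light}}|\Sigma_m|^2\le\tau M^2$. For the other terms we use independence, \eqref{eq:density}, and $\int|\widehat{\one_S}|^2=M$. Their expected sum is at most $qM$. Therefore
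\[
\mathbb{E}\,\|Q_{\Omega_1}P_S\|^4\le\tau M^2+qM .
\]

For the second hypothesis, condition on the vectors $\omega_m$ with $m$ heavy. This fixes $\Omega_0$ and $\mathcal{H}$, and leaves~\eqref{eq:density} valid. Let $(v_i)$ be an orthonormal basis of $\mathcal{H}$. Since $|\Omega_0|\le1$, it has at most $2M$ elements by~\eqref{eq:dim}. Hence
\[
\mathbb{E}\,\|Q_{\Omega_1}\Pi_{\mathcal{H}}\|^2\le\mathbb{E}\sum_i\int_{\Omega_1}|\widehat{v_i}|^2\le2qM .
\]

By Markov's inequality, the probability that one of the two hypotheses fails is at most
\[
256(\tau M^2+qM)+32qM\le C\tau M^2\sigma^{-d}.
\]
This is at most $\delta$ if $c_0$ is small enough. Outside this event, $N(S,\Sigma^\omega)\le10\,N(S,\Omega_0)$.

Finally, $\Omega_0$ is covered by $n=\lceil2^d/\tau\rceil$ grid cubes, $|S|=M\le n$, and $|S||\Omega_0|\le M$. Since $\log n\le C\log(2M/(\sigma\delta))$, Theorem~\ref{thm:cubes} gives the stated bound.
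\end{proof}

\section{Optimality of the exponent}\label{sec:sharp}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
After translating the two sets and rescaling them reciprocally, we may assume that both contain $B(r)$, where $r^2=cM^{1/d}$. The Gaussian $f(x)=e^{-\pi|x|^2}$ satisfies $\widehat f=f$ and $\|f\|^2=2^{-d/2}$. Moreover,
\[
\E(f)^2\le2\int_{|x|>r}e^{-2\pi|x|^2}\,dx\le2e^{-\pi r^2}.
\]
Hence $N(S,\Sigma)\ge2^{-1-d/2}e^{\pi r^2}$.
\end{proof}

\end{document}
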